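# Skew translations: all limit laws, and no limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffin and Marklof described the subsequential limit laws of Birkhoff sums of one character over a skew translation of the torus. We extend their description to all observables above the sharp Sobolev exponent 1/2, and to indicator functions of polygons and of smooth convex domains of positive curvature. We then prove that subsequences cannot be avoided. For every irrational frequency and every smooth observable, no centring and no scaling tending to infinity yields a non-degenerate limit law. The same holds for all uniquely ergodic Heisenberg nilflows. We also exclude temporal limit theorems, at every initial point, for almost all frequencies and for all badly approximable ones.

## 1. Introduction

Let $\Lambda(p,q)=(p+\alpha,q+p)$ on $\mathbb T^2$. Put $S_N\psi=\sum_{n=0}^{N-1}\psi\circ\Lambda^n$, and let $\rho_N$ be the law of $S_N\psi/\sqrt N$ under Lebesgue measure. Write $e(x)=e^{2\pi ix}$.

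### 1.1 Previous results

For $\psi=e(kp+\ell q)$ with $\ell\ne0$, Griffin and Marklof [GM, Theorems 1, 2] showed that $\rho_N$ is a continuous function of a point moving along a geodesic on the modular surface. They classified its limit points.

Forni and Kanigowski [FK, Theorem 7.9] proved subsequential limit theorems for Heisenberg nilflows and observables of Sobolev regularity $s>7/2$. They showed that a limit law has compact support when the corresponding limit point satisfies a Diophantine condition. Kim [Ki] treated higher rank actions, and recorded the existence of temporal limit theorems for nilflows as open. For random $\alpha$ there are limit theorems along the full sequence [Ma, CM]; for Siegel theta sums see [GMO].

The non-convergence obtained in [GM] comes from excursions of the geodesic into the cusp or from its density. Neither occurs for badly approximable $\alpha$. I know of no earlier result excluding a limit theorem in that case, even for the golden mean and $\psi=\cos 2\pi q$.

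### 1.2 The limit laws

Put $P(t)=q+tp+\frac\alpha2t(t-1)$. For integers $\ell\neq0$ and $t\in\ell^{-1}\mathbb Z$ let
$$E_{\ell,t}(p,q)=e(\ell P(t)).$$
Then $E_{\ell,t}\circ\Lambda=E_{\ell,t+1}$. Each $E_{\ell,t}$ is a unimodular multiple of the character of frequency $(\ell t,\ell)$. So every $\psi\in L^2$ has an orthogonal expansion
$$\psi=\psi_0(p)+\psi^\perp,\qquad \psi^\perp=\sum_{\ell,t}b_\ell(t)E_{\ell,t}.$$

Let $V_\ell$ be the space of 1-periodic functions on $\mathbb R$ supported on $\ell^{-1}\mathbb Z$, with $\|c_\ell\|^2=\sum_{0\le t<1}|c_\ell(t)|^2$. Let $V$ be the Hilbert sum of the $V_\ell$. For $c\in V$ put
$$\psi_c=\sum_\ell\sum_{0\le t<1}c_\ell(t)E_{\ell,t},\qquad\text{so that}\quad \|S_N\psi_c\|_2=\sqrt N\,\|c\|.$$
Call $\psi$ *admissible* for $\alpha$, with coefficient $c$, if
$$\varepsilon_N:=N^{-1/2}\|S_N(\psi-\psi_c)\|_2\to0 .$$

Let $\tilde G$ be the connected double cover of $\mathrm{SL}_2(\mathbb R)$. We lift the one-parameter groups $\mathbf n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}$ and $\mathbf a(R)=\mathrm{diag}(R^{-1},R)$ to $\tilde G$. Let $\delta(g)\le1$ be the least sup-norm of a non-zero vector of $\mathbb Z^2g$.

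In §3 we construct a compact extension $\mathcal X$ of $\mathrm{SL}_2(\mathbb Z)\backslash \mathrm{SL}_2(\mathbb R)$, with a right $\tilde G$-action and a base point $o$. Put $x_\alpha(N)=o\,\mathbf n(\alpha)\mathbf a(N)$. Let $W_2$ be the quadratic Wasserstein distance.

**Theorem 1.** For each $c\in V$ there is a $W_2$-continuous family $(\nu_{x,c})_{x\in\mathcal X}$ of probability measures on $\mathbb C$, with mean $0$ and second moment $\|c\|^2$, such that the following hold.

1. If $\psi$ is admissible for $\alpha$ with coefficient $c$, then
$$W_2(\rho_N,\nu_{x_\alpha(N),c})\le\varepsilon_N+\sqrt{2/N}\,\|c\|.$$
2. The weak limit points of $(\rho_N)$ are then exactly the $\nu_{x,c}$ with $x$ a limit point of $(x_\alpha(N))$, together with the Dirac mass $\delta_0$ if $\alpha$ is not badly approximable. For almost every $\alpha$, every $x\in\mathcal X$ is a limit point.
3. For every $x$, the measure $\nu_{x,c}$ is supported in the disc of radius $C\delta(x)^{-1/2}\sum_\ell|\ell|\,\|c_\ell\|$, with $C$ absolute.

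**Theorem 2.**

1. If $\psi\in H^s(\mathbb T^2)$ with $\frac12<s<1$, then $\psi^\perp$ is admissible for every $\alpha$, and $\varepsilon_N=O(N^{1/2-s})$. The same holds, for every such $s$, for the indicator of a smooth convex domain of positive curvature. If $\psi\in H^s$ with $s>\frac32$, the radius in Theorem 1(3) is finite.
2. If $\psi$ is the indicator of a polygon, then $\psi^\perp$ is admissible for every irrational $\alpha$.
3. In all these cases $\psi-\int\psi$ is admissible for almost every $\alpha$.
4. For every irrational $\alpha$ there is $\psi=\psi^\perp\in H^{1/2}$ for which $(\rho_N)$ is not tight.

Thus the regularity threshold is exactly $1/2$, and compact support needs no Diophantine condition on the limit point.

### 1.3 There is no limit theorem

The principal result is the following. In the terminology of [DS1], there is never a spatial distributional limit theorem.

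**Theorem 3.** Let $\alpha$ be any irrational number and $\psi\in C^\infty(\mathbb T^2,\mathbb C)$. If $\sigma_N\to\infty$, $\mu_N\in\mathbb C$, and $(S_N\psi-\mu_N)/\sigma_N$ converges in law, then the limit is a point mass.

Some regularity is necessary, since every aperiodic system has an $L^2$ observable obeying the central limit theorem [BD]. The hard case of Theorem 3 follows from a stronger statement.

**Theorem 4.** Let $\alpha$ be badly approximable. Let $\psi$ be real, smooth, of mean zero, and not an $L^2$ coboundary. Then for every $\kappa>1$,
$$\liminf_{N\to\infty}\ \max_{N\le T,T'\le\kappa N}\Big|\int z^4\,d\rho_T-\int z^4\,d\rho_{T'}\Big|>0 .$$

The same tools exclude temporal limit theorems. Compare [DS2] for circle rotations.

**Theorem 5.** The following holds for almost every $\alpha$, and for every badly approximable $\alpha$. Let $\psi$ be smooth with mean zero, let $(p,q)$ be any point, and let $n$ be uniform in $\{0,\dots,N-1\}$. If $\sigma_N\to\infty$ and $(S_n\psi(p,q)-\mu_N)/\sigma_N$ converges in law, then the limit is a point mass.

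**Corollary 6.** Theorem 3 also holds for ergodic integrals of smooth functions along any uniquely ergodic nilflow on a three-dimensional Heisenberg nilmanifold.

The proof of Theorem 1 develops the $L^2$ method of [GM]. The main new argument is in §§5–6. We expand second differences of the fourth moment as a superposition of quadratic phases, and show that an extremal phase cannot be cancelled.

## 2. Quadratic sums

We write $\|x\|_{\mathbb T}$ for the distance from $x$ to $\mathbb Z$. Put
$$\delta_\alpha(R)=\delta(\mathbf n(\alpha)\mathbf a(R))=\min_{(m,n)\ne0}\max\big(|m|/R,\ R|m\alpha+n|\big).$$
The number $\alpha$ is badly approximable if and only if $\inf_{R\ge1}\delta_\alpha(R)>0$.

Let $q_n$ be the continued fraction denominators of an irrational $\alpha$. We have $\|q_n\alpha\|_{\mathbb T}<1/q_{n+1}$, and $\|m\alpha\|_{\mathbb T}\ge1/(2q_n)$ for $0<|m|<q_n$. Hence, for $k\in\mathbb N$,
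$$\frac1{2k}\le\delta_\alpha(kq_n)\le\max\Big(\frac1k,\frac{kq_n}{q_{n+1}}\Big).\tag{1}$$

A *weight of level* $Q\in\mathbb N$ is a $Q$-periodic function $w:\mathbb R\to\mathbb C$ supported on $Q^{-1}\mathbb Z$. Weights form an inner product space, with
$$\langle w,w'\rangle=Q^{-1}\sum_{0\le u<Q}w(u)\overline{w'(u)}$$
for any common level $Q$. For a non-zero rational $\gamma=a/b$ in lowest terms with $b>0$, put
$$[\gamma,w]=Q^3(|a|+b)^{1/2}\|w\|_\infty .$$

**Lemma 7.** For $R\ge1$, $\theta\in\mathbb R$ and any interval $J$ of length at most $R$,
$$\Big|\sum_{u\in J}w(u)e(\gamma\alpha u^2+\theta u)\Big|\le C\,[\gamma,w]\sqrt{R/\delta_\alpha(R)} .$$

*Proof.* We use the bound of Fiedler, Jurkat and Körner [FJK]: if $\gcd(j,r)=1$ and $|\beta-j/r|\le r^{-2}$, then
$$\sum_{n=1}^Me(\beta n^2+\theta n)\ll M/\sqrt r+\sqrt r$$
with an absolute constant.

First let $w=1_{\mathbb Z}$, and write $\delta=\delta_\alpha(R)$. Dirichlet's theorem gives coprime $j,r$ with $1\le r\le2bR/\delta$ and $|r\gamma\alpha-j|\le\delta/(2bR)$. Then $R|ar\alpha-bj|\le\delta/2$, so $|a|r\ge\delta R$. The sum is therefore $O(\sqrt{(|a|+b)R/\delta})$.

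In general, split the sum into $Q^2$ progressions of difference $Q$, and apply the first case with $\gamma Q^2$. ∎

## 3. Proof of Theorem 1

**Construction.** Let $\mathsf H=\mathbb R^2\times\mathbb R$, with product
$$(\xi,z)(\xi',z')=\big(\xi+\xi',z+z'+\tfrac12\det(\xi,\xi')\big).$$
The group $\tilde G$ acts on $\mathsf H$ by $g(\xi,z)=(g\xi,z)$. For $\ell\ne0$ consider the Schrödinger representation on $L^2(\mathbb R)$,
$$\pi_\ell(x,y,z)f(t)=e\big(\ell(z+xt-xy/2)\big)f(t-y).$$
The metaplectic representation $R_\ell$ of $\tilde G$ [Fo, Chapter 4] is unitary, strongly continuous, and preserves Schwartz space. It satisfies $R_\ell(g)\pi_\ell(\mathbf h)R_\ell(g)^{-1}=\pi_\ell(g\mathbf h)$ and
$$R_\ell(\mathbf n(\alpha)\mathbf a(N))f(t)=N^{-1/2}e(\ell\alpha t^2/2)f(t/N).$$

Consider the lattice $\Delta=\{(m,n,k+mn/2):m,n,k\in\mathbb Z\}$, with fundamental domain $[0,1)^3$. Its elements act by $f(t)\mapsto e(\ell mt)f(t-n)$. So the $\pi_\ell(\Delta)$-invariant tempered distributions are exactly the functionals $f\mapsto\sum_tc_\ell(t)f(t)$ with $c_\ell\in V_\ell$.

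Define $\Theta_{c_\ell,f}(\mathbf h)=\sum_tc_\ell(t)\,(\pi_\ell(\mathbf h)f)(t)$ on $\Delta\backslash\mathsf H$. Parseval's identity in $x$, followed by integration in $y$, gives
$$\|\Theta_{c_\ell,f}\|_2=\|c_\ell\|\,\|f\|_2.\tag{2}$$
This extends the definition to all $f\in L^2$. With $\chi=1_{[0,1)}$, put
$$F_{g,c}=\sum_\ell\Theta_{c_\ell,R_\ell(g)\chi}.$$
The summands have distinct non-trivial central characters. Hence $F_{g,c}$ has mean zero and norm $\|c\|$, and it depends continuously on $(g,c)$ in $L^2$.

Let $\tilde\Gamma\subset\tilde G$ be the preimage of the principal congruence subgroup of level 2. It preserves $\Delta$. So for $g_0\in\tilde\Gamma$ the distribution $\tau(g_0)c_\ell=c_\ell\circ R_\ell(g_0)^{-1}$ again lies in $V_\ell$, and
$$\Theta_{\tau(g_0)c_\ell,R_\ell(g_0)f}(g_0\mathbf h)=\Theta_{c_\ell,f}(\mathbf h).\tag{3}$$
By (2) and (3), $\tau$ is unitary. Let $K$ be the closure of $\tau(\tilde\Gamma)$ in the compact group $\prod_\ell U(V_\ell)$. Define
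$$\mathcal X=\tilde\Gamma\backslash(\tilde G\times K),\qquad o=\tilde\Gamma(1,1),\qquad \nu_{\tilde\Gamma(g,k),c}=\mathrm{Law}(F_{g,kc}).$$
By (3) these laws are well defined, and they are $W_2$-continuous. The function $\delta$ descends to $\mathcal X$. By Mahler's criterion the sets $\{\delta\ge\epsilon\}$ are compact.

**Part 1.** For $g=\mathbf n(\alpha)\mathbf a(N)$, substitution gives
$$F_{g,c}(x,y,z)=N^{-1/2}\sum_\ell\sum_{y\le t<y+N}c_\ell(t)E_{\ell,t}(p,q),$$
where $p=x-\alpha y+\alpha/2$ and $q=z-xy/2+\alpha y^2/2$. For each fixed $y\in[0,1)$, the point $(p,q)$ is uniform on $\mathbb T^2$. The double sum differs from $S_N\psi_c(p,q)$ by a function of $L^2$ norm at most $\sqrt2\|c\|$. This proves part 1.

**Part 2.** We first show that
$$\nu_{x,c}\to\delta_0\quad\text{weakly as }\delta(x)\to0.\tag{4}$$
Elements of $K$ preserve each $\|c_\ell\|$. By (2) and linearity, it suffices to show that $\Theta_{c_\ell,R_\ell(g)\chi}\to0$ in probability as $\delta(g)\to0$, when $c_\ell$ is the indicator of one class modulo 1.

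Put $D=\mathrm{diag}(\ell,1)$. Since $\pi_\ell(\xi,z)=\pi_1(D\xi,\ell z)$, Schur's lemma shows that $R_\ell(g)$ is a unimodular multiple of $R_1(DgD^{-1})$. So $|\Theta_{c_\ell,R_\ell(g)\chi}|$ has the law of the function $|\Theta_\chi(DgD^{-1};\cdot)|$ of [GM]. That function tends to zero in probability as $\delta(DgD^{-1})\to0$ [GM, proof of Lemma 6]. Since $\delta(DgD^{-1})\le|\ell|\delta(g)$, this proves (4).

Part 1, continuity and (4) give the description of the limit points.

The group $\tilde G$ acts ergodically on $\mathcal X$ for the finite Haar measure, because $\tau(\tilde\Gamma)$ is dense in $K$. In any unitary representation of $\tilde G$, a vector fixed by all $\mathbf a(R)$ is fixed by $\tilde G$ [Mo]. So the diagonal flow is ergodic, and almost every point has $\omega$-limit set $\mathcal X$.

The set of such points is invariant under $K$ and under $\mathbf a(R)$. It is also invariant under the lower unipotent group $\mathbf n^-(s)$, which the flow contracts. The map $(\alpha,R,s)\mapsto\mathbf n(\alpha)\mathbf a(R)\mathbf n^-(s)$ is a local diffeomorphism. By Fubini's theorem the set therefore contains $o\,\mathbf n(\alpha)$ for almost every $\alpha$. Integer values of $N$ suffice because $(N+1)/N\to1$.

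**Part 3.** Lemma 7 gives $\|S_NE_{\ell,t}\|_\infty\ll\sqrt{|\ell|N/\delta_\alpha(N)}$. By Cauchy–Schwarz,
$$N^{-1/2}\|S_N\psi_c\|_\infty\ll\delta_\alpha(N)^{-1/2}\sum_\ell|\ell|\,\|c_\ell\|.$$
By part 2 we can choose $\alpha$ and a subsequence with $x_\alpha(N)\to x$. Apply part 1 to $\psi_c$ and pass to the limit. ∎

## 4. Proof of Theorem 2

**Part 1.** Both kinds of observable satisfy
$$\sum_{\ell\ne0}\sum_k(1+|k/\ell|)^{2s}|\hat\psi(k,\ell)|^2<\infty.\tag{5}$$
For the convex domain, the classical bound $\hat\psi(k,\ell)\ll|(k,\ell)|^{-3/2}$ makes the inner sum $O(\ell^{-2})$ when $s<1$. Put
$$c_\ell(t)=\sum_{n\in\mathbb Z}b_\ell(t+n).\tag{6}$$
These are Katok's invariant distributions [Ka]; see also [AFU]. By Cauchy–Schwarz, for any $s>1/2$, $\|c_\ell\|^2$ is at most a constant times the inner sum in (5). Thus $c\in V$. For $\psi\in H^s$ we also get $\sum|\ell|^{2s}\|c_\ell\|^2<\infty$, which gives the assertion for $s>3/2$.

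We have
$$\psi^\perp-\psi_c=\sum_\ell\sum_{0\le t<1}\sum_nb_\ell(t+n)(E_{\ell,t+n}-E_{\ell,t}).\tag{7}$$
Different pairs $(\ell,t)$ contribute orthogonal Birkhoff sums, and
$$\|S_N(E_{\ell,t+n}-E_{\ell,t})\|_2^2=2\min(|n|,N).$$
Cauchy–Schwarz in $n$ and (5) give
$$N\varepsilon_N^2\ll\sum_n\min(|n|,N)(1+|n|)^{-2s}\ll N^{2-2s}.$$

**Part 2.** We use Oskolkov's theorem [O]: if $g$ has bounded variation on $\mathbb T$ and $\beta$ is irrational, then $\sum_k\hat g(k)e(\beta k^2+kx)$ is the Fourier series of a continuous function bounded by $C(\|g\|_\infty+\operatorname{Var}g)$, with $C$ absolute. Multiplying $g$ by a character only translates this function and multiplies it by a continuous unimodular factor.

Cut the polygon into trapezoids by vertical lines. Then $g_\ell(p)=\int\psi(p,q)e(-\ell q)\,dq$ is a sum of boundedly many terms
$$\pm(2\pi i\ell)^{-1}e(-\ell(\lambda p+\lambda'))1_J(p),$$
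with $\lambda,\lambda'$ real and $J$ an interval. Each term is a character times a function whose supremum and variation are $O(1/|\ell|)$. Hence the $|\ell|$-periodic function
$$u_\ell(\theta)=\sum_tb_\ell(t)e(t\theta)=\sum_k\hat g_\ell(k)\,e\Big(-\frac{\alpha k^2}{2\ell}+\frac{\alpha k}2+\frac{k\theta}\ell\Big)$$
is continuous and $O(1/|\ell|)$.

By finite Fourier inversion there is $c_\ell\in V_\ell$ such that $v_\ell(\theta)=\sum_{0\le t<1}c_\ell(t)e(t\theta)$ equals $u_\ell$ on $\mathbb Z$. It satisfies $\|c_\ell\|\le\|u_\ell\|_\infty$. With $\mathcal F_N$ the Fejér kernel,
$$\varepsilon_N^2=\sum_\ell\frac1{|\ell|}\int_0^{|\ell|}|u_\ell-v_\ell|^2\,\mathcal F_N\,d\theta .$$
Each term tends to zero by continuity. Each is at most $(\|u_\ell\|_\infty+\|c_\ell\|)^2\ll\ell^{-2}$. So $\varepsilon_N\to0$.

**Part 3.** We have
$$N^{-1}\Big\|S_N\Big(\psi_0-\int\psi\Big)\Big\|_2^2\le\sum_{k\ne0}|\hat\psi_0(k)|^2N^{-1}\min(N,\|k\alpha\|_{\mathbb T}^{-1})^2.$$
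For irrational $\alpha$, each term tends to zero and is at most $|\hat\psi_0(k)|^2/\|k\alpha\|_{\mathbb T}$. It remains to see that this majorant is summable for almost every $\alpha$. Almost surely $\|k\alpha\|_{\mathbb T}\ge k^{-2}$ for large $|k|$. Also $\int_0^1\min(k^2,\|k\alpha\|_{\mathbb T}^{-1})\,d\alpha\ll\log(2|k|)$, and $\sum_{k\ne0}|\hat\psi_0(k)|^2\log(2|k|)<\infty$ in all the cases considered.

**Part 4.** Let $\psi=\sum_{k\ge2}b_kE_{1,k}$ with $b_k=1/(k\log k)$. Then $\psi\in H^{1/2}$, and
$$\Big\|S_N\psi-\Big(\sum_{k\le N}b_k\Big)S_NE_{1,0}\Big\|_2\le\sum_{k\le N}b_k\sqrt{2k}+N\Big(\sum_{k>N}b_k^2\Big)^{1/2}=o(\sqrt N).$$
By (1) and Theorem 1, $S_NE_{1,0}/\sqrt N$ has a limit law of second moment 1 along a subsequence. Since $\sum b_k=\infty$, the sequence $(\rho_N)$ is not tight. ∎

## 5. Independence of quadratic phases

Call an infinite set $\mathcal N\subset\mathbb N$ *tame* if there is $\delta_*>0$ such that, for every $r>0$, we have $\delta_\alpha(rN)\ge\delta_*$ for all large $N\in\mathcal N$. If $\alpha$ is badly approximable, every infinite set is tame.

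Fix a tame set $\mathcal N$ and a real number $\theta$. Fix a window $\omega$, which is either $1_{[0,1)}$ or the tent function $(1-|s-1|)_+$. For $0<\eta<1$ put $h=\lfloor\eta N\rfloor$ and
$$Z_{\gamma,w}(T)=h^{-1/2}\sum_u\omega\Big(\frac{u-T}h\Big)w(u)\,e\big(\gamma(\alpha u^2+\theta u)\big).$$
By Lemma 7 and partial summation,
$$|Z_{\gamma,w}(T)|\ll[\gamma,w]\qquad(N\in\mathcal N,\ N\ge N_0(\eta)),\tag{8}$$
uniformly in $\eta,T,\gamma,w$. Call a quantity *negligible* if
$$\lim_{\eta\to0}\ \limsup_{\mathcal N\ni N\to\infty}|\cdot|=0.$$

**Lemma 8.** Let $I$ be a compact interval of positive length. Take countably many $\gamma_j\in\mathbb Q\setminus\{0\}$, weights $w_j$ and functions $g_j\in C(I)$, with $\sum_j\|g_j\|_\infty[\gamma_j,w_j]<\infty$. Suppose that
$$\int_I\Big|\sum_jg_j(s)Z_{\gamma_j,w_j}(Ns)\Big|\,ds$$
is negligible. If $\gamma$ occurs only finitely often among the $\gamma_j$, then
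$$\sum_{j:\gamma_j=\gamma}g_j(s)w_j(u)=0\qquad\text{for all }s\in I,\ u\in\mathbb R .$$

*Proof.* Fix pairs $(\gamma,w)$ and $(\gamma',w')$, a common level $Q$, and $\phi\in C_c^\infty(\mathbb R)$. We claim that
$$\int\phi(s)Z_{\gamma,w}(Ns)\overline{Z_{\gamma',w'}(Ns)}\,ds-1_{\gamma=\gamma'}\|\omega\|_2^2\langle w,w'\rangle\int\phi\tag{9}$$
is negligible. The first integral equals
$$\frac1N\sum_{u,v}w(u)\overline{w'(u+v)}\,e\Big(\gamma(\alpha u^2+\theta u)-\gamma'\big(\alpha(u+v)^2+\theta(u+v)\big)\Big)\,\Phi\Big(\frac uN,\frac vh\Big),\tag{10}$$
where
$$\Phi(x,y)=\int\phi(x-ht/N)\,\omega(t)\,\omega(t+y)\,dt.$$
The function $\Phi$ is supported in a fixed box, on which $|y|\le2$. Each derivative $\partial_x^i\Phi$ is bounded and Lipschitz, uniformly in $h$ and $N$, because $\omega$ has bounded variation.

*Case $\gamma=\gamma'$.* The terms with $v=0$ form a Riemann sum converging to $\|\omega\|_2^2\langle w,w'\rangle\int\phi$.

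Now let $v=j/Q\neq0$. On each progression of difference $Q$ in $u$, the exponential is a geometric sequence of ratio $e(-2\gamma\alpha j)$. Two summations by parts bound the contribution of this $v$ to (10) by $O(N^{-2}\|2\gamma\alpha j\|_{\mathbb T}^{-2})$.

Write $2\gamma=a/b$. Apply tameness at $R=C\eta N$ with $C>4Q|a|/\delta_*$. For $0<|j|\le4Qh$ we have $|aj|/R<\delta_*$, and so $\|aj\alpha\|_{\mathbb T}\ge\delta_*/R$. Thus the points $2\gamma\alpha j$ with $|j|\le2Qh$ are $\gg1/h$ apart modulo 1. The terms with $v\ne0$ therefore contribute $O(h^2/N^2)=O(\eta^2)$.

*Case $\gamma\ne\gamma'$.* Put $\lambda=\gamma'/(\gamma-\gamma')$ and $z=u-\lambda v$. Then
$$\gamma u^2-\gamma'(u+v)^2=(\gamma-\gamma')z^2-\frac{\gamma\gamma'}{\gamma-\gamma'}v^2,$$
and both coefficients are non-zero rationals.

As a function of $(z,v)$, the factor $w(u)\overline{w'(u+v)}$ is supported on a rational grid and has an integer period in each variable. So it is a finite sum of products $w_1(z)w_2(v)$ of weights. By Lemma 7, the sum without $\Phi$ over any rectangle of sides $O(N)$ and $O(h)$ in $(z,v)$ is $O(\sqrt{Nh})$.

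The amplitude is $\Psi(z/N,v/h)$, where $\Psi(x,y)=\Phi(x+\lambda hy/N,y)$. Both the support of $\Psi$ and $\|\partial_y\partial_x\Psi\|_\infty$ are uniformly bounded. Partial summation in both variables shows that (10) is $O(\sqrt{Nh}/N)=O(\sqrt\eta)$. This proves the claim.

By (8), the claim extends to all $\phi\in L^1$. Multiply $\sum_jg_jZ_{\gamma_j,w_j}$ by the conjugate of the bounded function $\sum_{\gamma_j=\gamma}g_jZ_{\gamma_j,w_j}$, and integrate over $I$. The result is negligible by hypothesis. By (8) we may apply (9) term by term, which gives
$$\int_I\Big\|\sum_{\gamma_j=\gamma}g_j(s)w_j\Big\|^2ds=0 .$$
The integrand is continuous, so it vanishes. ∎

## 6. Proof of Theorem 4

### Setting up

Let $\psi$ be real and smooth with mean zero, and define $c$ by (6). Then $c_{-\ell}=\overline{c_\ell}$, and $M_\ell=\sum_{0\le t<1}|c_\ell(t)|$ decays faster than any power of $|\ell|$. By (7), for every $\alpha$,
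$$\sup_N\|S_N(\psi^\perp-\psi_c)\|_\infty<\infty.\tag{11}$$
If $\alpha$ is Diophantine, meaning $\|k\alpha\|_{\mathbb T}\gg|k|^{-C}$ for some $C$, then $\psi_0$ is a smooth coboundary. In that case
$$\sup_N\|S_N(\psi-\psi_c)\|_\infty<\infty.\tag{12}$$
For a bounded interval $J$ put
$$\Sigma_\ell(J)=\sum_{t\in J}c_\ell(t)E_{\ell,t},\qquad \Sigma(J)=\sum_\ell\Sigma_\ell(J).$$
The function $\Sigma(J)$ is real, and $\Sigma([0,N))=S_N\psi_c$.

Now let $\alpha$ be badly approximable. If $c=0$, then (12) makes $\psi$ an $L^2$ coboundary. So it suffices to prove the conclusion of Theorem 4 whenever $c\ne0$.

All indices $\ell,\ell_i$ below range over $\{\ell:c_\ell\ne0\}$. Lemma 7 gives
$$\|\Sigma_\ell(J)\|_\infty\ll|\ell|^{1/2}M_\ell(1+|J|)^{1/2}.\tag{13}$$

**Convention.** In an estimate for a term indexed by $\ell_1,\ell_2,\dots$, the implied constant is at most a fixed polynomial in the $|\ell_i|$ times $\prod M_{\ell_i}$. This follows from the polynomial dependence in Lemma 7. Such estimates can be summed over all indices. No implied constant depends on $\eta$ or $N$.

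Put $f(T)=\mathbb E\,\Sigma([0,T))^4$. By (12) and (13), $\int z^4d\rho_T=f(T)/T^2+o(1)$, and this is bounded.

Suppose the theorem fails. Then along an infinite set $\mathcal N$ there are bounded $C_N$ with
$$f(T)=C_NT^2+o(N^2)\quad\text{uniformly for integers }T\in[N,\kappa N].\tag{14}$$
Let $I=[1,(1+\kappa)/2]$. Take $\eta$ small and $h=\lfloor\eta N\rfloor$. For an integer $T\in NI$ put
$$A=\Sigma([-h,0)),\qquad X=\Sigma([0,T)),\qquad B=\Sigma([T,T+h)).$$
Denote their components by $A_\ell,X_\ell,B_\ell$.

### Step 1: second differences

By invariance of Lebesgue measure,
$$f(T+2h)-2f(T+h)+f(T)=\mathbb E\big[(A+X+B)^4-(A+X)^4-(X+B)^4+X^4\big].$$
The right side equals
$$12\,\mathbb E[ABX^2]+12\,\mathbb E[(A^2B+AB^2)X]+\mathbb E[4A^3B+6A^2B^2+4AB^3].$$
The last expectation is $O(h^2)$ by (13).

So is the middle one. A product $\prod_{i=1}^4E_{\ell_i,t_i}$ has mean zero unless $\sum\ell_it_i=0$. If $t_1,t_2,t_3$ lie in given intervals of length $h$, this confines $t_4$ to an interval of length at most $(|\ell_1|+|\ell_2|+|\ell_3|)h$. We may restrict $X_{\ell_4}$ to that interval and apply (13) to all four factors.

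With (14) we conclude that
$$\mathbb E[ABX^2]=O(h^2)+o(N^2).\tag{15}$$
We now compute the left side at the larger scale $h^{3/2}N^{1/2}$.

### Step 2: the terms $A_{-\ell}B_\ell$

With $d=\ell(t_2-t_1)\in\mathbb Z$, we have
$$E_{-\ell,t_1}E_{\ell,t_2}=e\big(dp+\alpha dt_1+\tfrac12\alpha d(d/\ell-1)\big).$$
For fixed $d$ and fixed $t_1$ modulo 1, the sum over $t_1$ is geometric. So the coefficient of $e(dp)$ in $A_{-\ell}B_\ell$ is $O(\min(h,\|d\alpha\|_{\mathbb T}^{-1}))$. It vanishes unless $T<d/\ell<T+2h$. In the same way, the coefficient of $e(-dp)$ in $X^2$ is $O(\|d\alpha\|_{\mathbb T}^{-1})$.

Each $d$ occurs for at most $2h$ values of $T$. The points $d\alpha$ with $|d|\le D$ are $\gg1/D$ apart modulo 1. Using $\min(h,y)\le h^{3/4}y^{1/4}$, we obtain
$$\frac1N\sum_{T\in NI}\big|\mathbb E[A_{-\ell}B_\ell X^2]\big|\ll\frac{h^{7/4}}N\sum_{0<|d|\le\kappa|\ell|N}\|d\alpha\|_{\mathbb T}^{-5/4}\ll h^{7/4}N^{1/4}.\tag{16}$$

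### Step 3: the terms $A_{\ell_1}B_{\ell_2}$ with $L=\ell_1+\ell_2\ne0$

Use the coordinates $m=(\ell_1t_1+\ell_2t_2)/L\in L^{-1}\mathbb Z$ and $u=t_2-t_1$. Completing the square gives
$$c_{\ell_1}(t_1)c_{\ell_2}(t_2)E_{\ell_1,t_1}E_{\ell_2,t_2}=w^{\ell_1,\ell_2}_m(u)\,e\big(\gamma(\ell_1,\ell_2)\alpha u^2\big)E_{L,m},\tag{17}$$
where
$$\gamma(\ell_1,\ell_2)=\frac{\ell_1\ell_2}{2L},\qquad w_m^{\ell_1,\ell_2}(u)=c_{\ell_1}\Big(m-\frac{\ell_2u}L\Big)\,c_{\ell_2}\Big(m+\frac{\ell_1u}L\Big).$$
The function $w_m^{\ell_1,\ell_2}$ is a weight of level $|\ell_1\ell_2L|$. It depends only on $m$ modulo 1.

For $r\in L^{-1}\mathbb Z/\mathbb Z$, real $m$ and real $T\ge0$, define
$$G_{L,r}(m,T)=\sum_{\ell_3+\ell_4=-L}\ \sum_{u\in J}w_r^{\ell_3,\ell_4}(u)\,e\big(\gamma(\ell_3,\ell_4)\alpha u^2\big),$$
where $J$ is the interval of those $u$ for which both $m+\ell_4u/L$ and $m-\ell_3u/L$ lie in $[0,T)$. By (17),
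$$\mathbb E[E_{L,m}X^2]=G_{L,m}(m,T)\qquad(m\in L^{-1}\mathbb Z).$$

When $(m,T)$ changes to $(m',T')$, the interval $J$ changes by at most two intervals of length $O(|L|(|m-m'|+|T-T'|))$. Lemma 7 therefore gives
$$\begin{gathered}G_{L,r}(m,T)\ll(1+T)^{1/2},\\ G_{L,r}(m,T)-G_{L,r}(m',T')\ll(1+|m-m'|+|T-T'|)^{1/2}.\end{gathered}\tag{18}$$
These bounds are uniform in $L$ and $r$, since $|L|\le|\ell_3|+|\ell_4|$.

Write $A_{\ell_1}B_{\ell_2}=\sum_mY(m)E_{L,m}$. By (17) and Lemma 7, $Y(m)\ll h^{1/2}$. Moreover $Y(m)=0$ unless $|m-\ell_2T/L|\le(|\ell_1|+|\ell_2|)h$. So (18) yields
$$\mathbb E[A_{\ell_1}B_{\ell_2}X^2]=\sum_rG_{L,r}(\ell_2T/L,T)\sum_{m\equiv r}Y(m)+O(h^2).$$

Fix $u$. As $m$ runs through a class modulo 1, so does $t_1=m-\ell_2u/L$. The constraint on it is $t_1\in[-h,0)\cap[T-u,T-u+h)$. The number of solutions is $h\,\omega((u-T)/h)+O(1)$, with $\omega$ the tent function, and it is zero unless $T<u<T+2h$. Hence, with this window and $\theta=0$,
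$$\sum_{m\equiv r}Y(m)=h^{3/2}Z_j(T)+O(h).$$
Here $j=(\ell_1,\ell_2,r)$, and $Z_j$ is formed from $\gamma_j=\gamma(\ell_1,\ell_2)$ and $w_j=w_r^{\ell_1,\ell_2}$.

By (18), the functions $s\mapsto N^{-1/2}G_{L,r}(\ell_2sN/L,sN)$ on $I$ are bounded and asymptotically equicontinuous. After passing to a subset of $\mathcal N$, each converges uniformly to a continuous function $g_j$. We have $\sum_j\|g_j\|_\infty[\gamma_j,w_j]<\infty$.

Insert these formulas and (16) into (15), and divide by $h^{3/2}N^{1/2}$. This gives
$$\frac1N\sum_{T\in NI}\Big|\sum_jg_j(T/N)Z_j(T)\Big|=O(\eta^{1/4})+o(1).$$
A change of $T$ by at most 1 changes $Z_j(T)$ by $O(h^{-1/2})$. So the average may be replaced by an integral, and Lemma 8 applies.

### Step 4: the extremal phase

Let $k$ be the least positive integer with $c_k\ne0$. The equation $\gamma(\ell_1,\ell_2)=k/4$ means $1/\ell_1+1/\ell_2=2/k$. Since $|\ell_i|\ge k$, it forces $\ell_1=\ell_2=k$.

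Lemma 8 with $\gamma=k/4$ and $u=0$ gives $\sum_rc_k(r)^2g_{(k,k,r)}=0$ on $I$. That is,
$$U(T):=\sum_rc_k(r)^2\,G_{2k,r}(T/2,T)=o(\sqrt N)\quad\text{uniformly for real }T\in NI.\tag{19}$$

### Step 5: the extremal phase again

In the definition of $G_{2k,r}(T/2,T)$ write $\ell_3=-k+n$ and $\ell_4=-k-n$, where $|n|\ne k$. Then
$$\gamma(\ell_3,\ell_4)=-\frac{k^2-n^2}{4k}.$$
Up to its endpoints, $J=[-\lambda_nT,\lambda_nT]$ with $\lambda_n=k/(k+|n|)$. Substituting $u=\pm\lambda_nv$ gives
$$U(T)=\sum_n\sum_{0\le v<T}\tilde w_n(v)\,e(\tilde\gamma_n\alpha v^2)+O(1),$$
where
$$\tilde\gamma_n=-\frac k4\cdot\frac{k-|n|}{k+|n|},\qquad \tilde w_n(v)=\sum_rc_k(r)^2\sum_\pm w_r^{-k+n,-k-n}(\pm\lambda_nv).$$
The $\tilde w_n$ are weights whose levels grow polynomially in $|n|$. So $\sum_n[\tilde\gamma_n,\tilde w_n]<\infty$.

With the window $\omega=1_{[0,1)}$ we have
$$\sum_nZ_{\tilde\gamma_n,\tilde w_n}(T)=h^{-1/2}\big(U(T+h)-U(T)+O(1)\big).$$
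For each small fixed $\eta$, (19) shows that this tends to zero uniformly for $T/N$ in the left half of $I$.

The value $\tilde\gamma_n=-k/4$ occurs only for $n=0$. So Lemma 8 gives $\tilde w_0=0$. But
$$\tilde w_0(0)=2\sum_rc_k(r)^2c_{-k}(r)^2=2\sum_r|c_k(r)|^4>0 .$$
This contradiction proves Theorem 4. ∎

## 7. Proofs of Theorems 3 and 5 and Corollary 6

We use the convergence of types theorem. If two positive affine normalisations of a sequence of real random variables both have non-degenerate limit laws, then these laws are positive affine images of each other.

### Proof of Theorem 3

Suppose the limit is not a point mass. Taking real or imaginary parts and subtracting a constant, we may assume that $\psi$ is real with mean zero. Define $c$ by (6). The Denjoy–Koksma inequality $\|S_{q_n}\psi_0\|_\infty\le\operatorname{Var}\psi_0$ and (11) give
$$\|S_{kq_n}(\psi-\psi_c)\|_\infty=O(k).\tag{20}$$

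If $c=0$, then $S_{q_n}\psi/\sigma_{q_n}\to0$ uniformly, and the limit is a point mass. So $c\ne0$. By convergence of types:

(∗) *The sequence $(\rho_N)$ has at most one limit point with mean $0$ and variance $\|c\|^2$.*

Suppose $\alpha$ is badly approximable. By (12) and (13), the $\rho_N$ are supported in a fixed compact interval, and every limit point has mean $0$ and variance $\|c\|^2$. By (∗) the $\rho_N$ converge, and so do their fourth moments. This contradicts §6.

Otherwise, choose a sequence of $n$ along which $q_{n+1}/q_n\to\infty$. For each fixed $k$, (1) shows that $x_\alpha(kq_n)$ has a limit point $x_k\in\mathcal X$ with $\delta(x_k)\le1/k$. By (20) and Theorem 1, $\nu_{x_k,c}$ is a limit point of $(\rho_N)$. By (∗), all the $\nu_{x_k,c}$ equal one measure of variance $\|c\|^2>0$. But they tend to $\delta_0$ by (4), a contradiction. ∎

### Proof of Theorem 5

We only use that $\alpha$ is Diophantine and has a tame set $\mathcal N$. This holds for badly approximable $\alpha$. It holds for almost every $\alpha$ by Theorem 1(2): let $x_\alpha(N)$ converge to a point lying over a closed geodesic.

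Suppose the limit is not a point mass. We may assume that $\psi$ is real. By (12), $c\ne0$. Put
$$\beta_N(s)=N^{-1/2}\,\Sigma([0,sN))(p,q).$$
By Lemma 7 and tameness, for every $r>0$,
$$\limsup_{N\in\mathcal N}\ \sup_{|s-s'|\le r}|\beta_N(s)-\beta_N(s')|\ll\sqrt r .$$
After passing to a subset of $\mathcal N$, the $\beta_N$ converge locally uniformly to a continuous function $\beta$ on $[0,\infty)$.

*The function $\beta$ is not monotone on any interval.* If it were, then on a smaller interval $I$ we would have
$$\eta^{-1/2}\int_I|\beta(s+\eta)-\beta(s)|\,ds=O(\eta^{1/2}).$$
With $\omega=1_{[0,1)}$ and $\theta=2p-\alpha$,
$$h^{-1/2}\,\Sigma([T,T+h))(p,q)=\sum_\ell e(\ell q)Z_{\ell/2,c_\ell}(T).$$
Lemma 8 would then give $c=0$.

For $R>0$ let $\mathsf m_R$ be the law of $\beta(s)$ with $s$ uniform in $[0,R]$. It is non-degenerate, and its support is $\beta([0,R])$. By (12), it is the limit along $\mathcal N$ of the law of $S_n\psi(p,q)/\sqrt N$ with $n<RN$ uniform. By convergence of types, all the $\mathsf m_R$ are positive affine images of one another.

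There is $R>0$ such that $\beta(R)$ is interior to $\beta([0,R])$. Otherwise $(0,\infty)$ would be the disjoint union of two relatively closed sets, on which $\beta$ equals its running maximum and its running minimum respectively. One of them would be empty, and $\beta$ would be monotone.

For this $R$ and small $\epsilon>0$, the measures $\mathsf m_{R+\epsilon}$ and $\mathsf m_R$ have the same support, so they are equal. Hence $\mathsf m_R$ is also the law of $\beta(s)$ with $s$ uniform in $[R,R+\epsilon]$. Letting $\epsilon\to0$ shows that $\mathsf m_R$ is a point mass, a contradiction. ∎

### Proof of Corollary 6

Such a nilflow is a smooth suspension, with constant roof $r$, over a map
$$(p,q)\mapsto(p+\alpha,\ q+mp+b),$$
with $\alpha$ irrational, $m$ a non-zero integer and $b$ real; see for instance [AFU]. This map is a factor of $\Lambda$ via $(p,q)\mapsto(p-b/m,\ mq)$.

The integral of a smooth function over time $Nr$ differs by $O(1)$ from the $N$th Birkhoff sum of a smooth function on the base. Haar measure projects to Lebesgue measure on the base. So Theorem 3 applies. ∎
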